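\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cls}[1]{\llbracket #1 \rrbracket}

\title[Thompson Groups for Wa\.zewski Dendrites]{An Elementary Approach to Thompson Groups for Wa\.zewski Dendrites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Tarocchi's theorem on the rearrangement groups $G_n$ of the Wa\.zewski dendrites.
Most of it follows from the fact that any two pieces of the dendrite with one boundary point, or with two, are isomorphic.
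The conjugacy problem is solved without strand diagrams, by cutting the dendrite along a canonical finite set and following orbits of branch points.
The argument works for all $n\geq3$, so it also shows that the commutator subgroup of $G_3$ is simple.
\end{abstract}

\maketitle

\section{Introduction}

Thompson groups $F$, $T$ and $V$ act on the interval, the circle and the Cantor space by cutting the space into finitely many standard parts and rescaling each of them \cite{CFP}.
Belk and Forrest extended this construction first to the Basilica Julia set \cite{BF15} and then to a large class of limits of finite graphs, obtaining the rearrangement groups of fractals \cite{BF19}.

One such limit is the Wa\.zewski dendrite $D_n$, whose full homeomorphism group was studied by Duchesne and Monod \cite{DM}.
Tarocchi \cite{Tar} introduced its rearrangement group $G_n$ and proved the following theorem, except for the simplicity of $[G_3,G_3]$.

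\begin{maintheorem}
Let $n\geq3$.
The group $G_n$ is generated by a copy of $F$ and a copy of $\Sym(n)$, so it is finitely generated (Section~\ref{sec:gen}), and it is dense in $\mathrm{Homeo}(D_n)$ (Section~\ref{sec:dns}).

Its abelianization is $\Z_2\oplus\Z$, and its commutator subgroup is simple and finitely generated (Section~\ref{sec:comm}).

The orders of its finite subgroups are exactly the numbers $m$ and $nm$, where all prime factors of $m$ are less than $n$.
The groups $G_n$ are pairwise non-isomorphic.
Each embeds in $V$, does not embed in $T$ and contains no copy of $T$.
Each has solvable conjugacy problem, is not invariably generated and contains non-abelian free subgroups (Section~\ref{sec:properties}).
\end{maintheorem}

The simplicity of $[G_3,G_3]$ is left open in \cite{Tar} and in the thesis \cite{Thesis}, and we know of no earlier answer.

The proof in \cite{Tar} rests on two substantial general theorems.
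The first solves the conjugacy problem by means of strand diagrams and two rewriting systems \cite{Conj}, extending \cite{BM}; see \cite{Sym} for more recent related work.
The second is a criterion against invariable generation, proved with revealing pairs \cite{IG}.
Neither theorem, nor its machinery, is used here.
We also dispense with the Schreier generators and the computations by which \cite{Tar} treats the commutator subgroup, and we obtain density directly from the definition of uniform convergence.
Beyond the definitions, we only quote the standard facts stated in Section~\ref{sec:background}.

Several ideas below come from earlier work.
The two generating subgroups, the outline of the induction in Section~\ref{sec:gen}, the parity map and the use of alternating groups to distinguish the $G_n$ are from \cite{Tar}, and our index map is a counting version of the endpoint derivative defined there.
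(Finite generation also follows from the later and stronger result that $G_n$ has type $F_\infty$ \cite{ESS}.)
Simplicity uses the double commutator trick of Higman and Epstein \cite{Eps}, in a form close to \cite[Section~5]{GG}.
Finite generation of the commutator subgroup uses a trick familiar from Bestvina--Brady groups \cite{BB}.
Lemma~\ref{lem:finite} is a variant of \cite[Theorem~2.9]{BF19}, and the use of wandering sets in Subsection~\ref{sub:IG} is due to Gelander, Golan and Juschenko \cite{GGJ}.
Following orbits of words to decide conjugacy goes back to Higman \cite{Hig}, and comparing the two ends of an orbit is the idea behind the Mather invariant \cite{Mat}.
The main new ingredient is the graph of Proposition~\ref{prop:aperiodic}, which turns this comparison into a bound on conjugators.

\section{Background on Dendrites and Rearrangements}
\label{sec:background}

Fix $n\geq3$ and let $A=\{1,\dots,n\}$.
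We write $A^*$ for the set of finite words, $\varnothing$ for the empty word, $|x|$ for the length of $x$, and $x^-$ for $x$ with its last letter deleted.
Maps act on the left and $[r,s]=rsr^{-1}s^{-1}$.

\subsection{The Replacement System}

The \textbf{base graph} is a star with center $p_\varnothing$ and edges $1,\dots,n$ directed away from the center.
To \textbf{expand} an edge $x$ is to replace it by a star with center $p_x$ and outgoing edges $x1,\dots,xn$.
The edge $x1$ ends at the initial vertex of $x$, the edge $xn$ ends at the terminal vertex of $x$, and the others end at new leaves.
An \textbf{expansion} is a tree obtained from the base graph by finitely many such steps.
Its vertices are leaves or have degree $n$, and we call the latter \textbf{inner}.

The \textbf{limit space} $D$ is the quotient of the space $A^\omega$ of infinite words that identifies, for each $x\in A^*$, the $n$ words $xa1nnn\cdots$ with $a\in A$.
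Their class is the point $p_x$.
The space $D$ is compact and metrizable \cite[Theorem~1.25]{BF19}.
For $x\neq\varnothing$, the \textbf{cell} $C(x)$ is the image of $xA^\omega$, and its \textbf{ends} are the classes $\cls{x1nn\cdots}$ and $\cls{xnnn\cdots}$, that is, the vertices of the edge $x$.
The cells of an expansion cover $D$ and meet just as its edges do.
By uniform continuity, the diameter of $C(x)$ tends to $0$ as $|x|\to\infty$.

\subsection{Wa\.zewski Dendrites}

A \textbf{dendrite} is a compact connected metrizable space in which any two points are separated by a third; see \cite[Theorem~10.2]{Nad} for the equivalence with the usual definition.
The \textbf{order} of a point is the number of components of its complement, and \textbf{branch points} are the points of order at least $3$.
The \textbf{Wa\.zewski dendrite} $D_n$ is the dendrite whose branch points all have order $n$ and meet every arc.

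Let us check that $D$ is $D_n$.
A cell is connected, being compact and a union of arbitrarily small cells arranged as a tree.
It stays connected when its ends are removed, because they are leaves of all these trees.
So $D$ is connected and each $p_x$ has order $n$.
Any other point has arbitrarily small neighborhoods which are cells, and these have at most two boundary points, so its order is at most $2$.
Finally, any two points are separated by an inner vertex of a fine enough expansion.
Thus $D=D_n$, and $x\mapsto p_x$ identifies $A^*$ with the set of branch points.

\subsection{Rearrangements}

The \textbf{canonical} map $C(x)\to C(y)$ is $\cls{x\xi}\mapsto\cls{y\xi}$.
A \textbf{rearrangement} is a homeomorphism of $D$ that is canonical on each cell of some expansion.
Rearrangements form the group $G=G_n$.

A \textbf{diagram} is an isomorphism $\varphi\colon E\to E'$ between two expansions, viewed as undirected trees.
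It defines a rearrangement as follows.
If $\varphi$ respects the direction of an edge $e$, map $C(e)$ canonically to $C(\varphi(e))$.
Otherwise use $\cls{ea\xi}\mapsto\cls{\varphi(e)\tilde a\xi}$, where $a\mapsto\tilde a$ is the transposition $(1\,n)$ of $A$.
Every rearrangement has a diagram, and composing diagrams composes rearrangements.
Expanding both $e$ and $\varphi(e)$ gives another diagram for the same rearrangement.
In the same way, an isomorphism between subtrees of expansions defines a piecewise canonical homeomorphism between the unions of their cells.
Products and equality of such maps are computable by passing to common refinements.

\subsection{Thompson Groups}

We use the following standard facts \cite{CFP}.
The group $F$ is finitely generated.
Its elements are given by pairs of subdivisions of $[0,1]$, obtained by repeated bisection and with equally many intervals, up to bisecting corresponding intervals.
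The logarithms to base $2$ of the slopes at $0$ and $1$ define an isomorphism $F/[F,F]\to\Z^2$.
The group $T$ has elements of every finite order, and its finite subgroups are cyclic since it acts faithfully on the circle preserving orientation.
The group $V$ consists of the homeomorphisms of $\{0,1\}^\omega$ given by finitely many prefix replacements.

\section{Pieces and Fundamental Subgroups}

\subsection{Pieces}

Let $Z$ be a finite set of branch points.
A \textbf{piece} of $Z$ is the closure $Y$ of a component $Y^\circ$ of $D\setminus Z$, and its boundary is $\partial Y=Y\cap Z$.
Cutting along $Z$ an expansion that has $Z$ among its vertices gives one subtree for each piece $Y$.
We call it a \textbf{tree of $Y$}; its cells cover $Y$, and the points of $\partial Y$ are among its leaves.
A piece is a \textbf{branch} if it has one boundary point and a \textbf{bridge} if it has two.
The only piece of the empty set is $D$.

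An \textbf{isomorphism} of pieces is a homeomorphism $h\colon Y\to Y'$ that maps $\partial Y$ onto $\partial Y'$ and is canonical on each cell of some tree of $Y$.
Isomorphisms that match the pieces of $Z$ with those of $Z'$, and agree on boundaries with a bijection $Z\to Z'$, glue to an element of $G$.

Put $W(Y)=\{x\in A^*\mid p_x\in Y^\circ\}$.
An isomorphism $h$ gives a bijection $W(Y)\to W(Y')$ by $h(p_x)=p_{h(x)}$.
In particular, $G$ permutes $A^*$.
We say that $h$ is \textbf{rigid} at a non-empty word $x$ if $C(x)\subseteq Y$ and $h$ is canonical on $C(x)$.
In that case
\[ h(xw)=h(x)w\quad\text{for all }w\in A^*. \]
Rigidity is preserved by composition and inversion, at the corresponding words.
An isomorphism is rigid at all but finitely many words of $W(Y)$.

\begin{lemma}
\label{lem:pieces}
If $Y$ and $Y'$ are both branches or both bridges, every bijection $\partial Y\to\partial Y'$ extends to an isomorphism $Y\to Y'$.
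\end{lemma}

\begin{proof}
Mark two leaves of a tree of $Y$, including all points of $\partial Y$.
Up to isomorphism, this marked tree can be grown from a single edge with marked ends.
First expand along the path between the marks until it has the right length; then add the missing inner vertices by expanding edges that end at unmarked leaves.
This gives a piecewise canonical homeomorphism $Y\to C(1)$ sending the marks to the ends of $C(1)$ in either prescribed order.
Do the same for $Y'$ and compose the first map with the inverse of the second.
\end{proof}

\begin{lemma}
\label{lem:compress}
Let $X\subsetneq D$ be closed and let $U\subseteq D$ be open and non-empty.
Some $c\in G$ maps $X$ into $U$ and fixes pointwise a non-empty open set disjoint from $X$.
\end{lemma}

\begin{proof}
Every non-empty open set contains a cell $C(x)$, hence the branch $C(x2)$.
Choose a branch $C(y)$ disjoint from $X$.
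Then $X$ lies in the branch $B$ at $p_y$ that contains $C(y1)$.
Choose disjoint branches $B_0\subseteq D\setminus B$ and $B_1\subseteq U$.
The boundary points of two disjoint branches cut $D$ into a bridge and $n-1$ branches at each of its ends, with the two given branches at opposite ends.
Apply this to the pairs $(B_0,B)$ and $(B_0,B_1)$.
By Lemma~\ref{lem:pieces}, we can glue an element that is the identity on $B_0$ and maps $B$ onto $B_1$.
\end{proof}

The \textbf{support} of an element is the closure of the set of points that it moves.
We call the element \textbf{small} if its support is not $D$.
By Lemma~\ref{lem:compress}, a small element has a conjugate supported in any given non-empty open set.

\subsection{The Subgroups $K$ and $H$}

The automorphisms of the base graph form a subgroup $K\simeq\Sym(n)$ of $G$, which permutes first letters.
Let $\tau\in K$ be the transposition $(1\,n)$.

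The \textbf{spine} of an expansion is the path from the leaf of the base edge $1$ to the leaf of the base edge $n$.
Its edges are words in $\{1,n\}$.
Call the expansion \textbf{linear} if all its inner vertices lie on the spine.
Each of them then carries $n-2$ further edges, labelled by their last letters $2,\dots,n-1$.
Expanding an edge of the spine bisects it, so linear expansions correspond to the subdivisions of $[0,1]$ obtained by at least one bisection, with $p_\varnothing$ at $1/2$.

Between two linear expansions of the same size there is a unique diagram that preserves the labels and the direction of the spine.
These diagrams are closed under composition, inversion and expansion of edges of the spine.
They therefore define a subgroup $H\simeq F$ of $G$, which acts on the branch points of the spine as $F$ acts on the dyadic points of $(0,1)$.

Let $t\in H$ be given by the diagram that sends the inner vertices $p_\varnothing,p_{n1},p_n$ to $p_\varnothing,p_n,p_{nn}$.
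Its slopes at $0$ and $1$ are $1$ and $1/2$.
Since $\tau$ reverses the spine and keeps the labels, $\tau t\tau$ lies in $H$ and has slopes $1/2$ and $1$.
Hence
\begin{equation}
\label{eq:H}
H=\langle t,\ \tau t\tau,\ [H,H]\rangle .
\end{equation}

\section{Generation}
\label{sec:gen}

Call a diagram a \textbf{move} if its rearrangement lies in $\langle H,K\rangle$.
For any expansion $E$, each element of $K$ gives a move with domain $E$.
Moreover, if $u$ is an inner vertex on the spine of $E$, some element of $H$ gives a move with domain $E$ that sends $u$ to $p_\varnothing$.
To see this, take the linear expansion with the same spine as $E$, map it to a linear expansion in which $p_\varnothing$ occupies the position of $u$, and expand this diagram until its domain is $E$.

\begin{lemma}
\label{lem:move}
Let $v$ be an inner vertex of $E$ that is joined to leaves by edges $e_2,\dots,e_n$ and to another inner vertex by an edge $e_1$.
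Some move with domain $E$ sends $e_a$ to the edge $1a$ for every $a\in A$.
\end{lemma}

\begin{proof}
If $v\neq p_\varnothing$, use $K$ to put $v$ in $C(n)$.
The neighbor of $p_\varnothing$ in the direction of $v$ is then on the spine, and we use $H$ to move it to $p_\varnothing$.
This lowers the distance from $v$ to $p_\varnothing$ in the tree, so by repeating we reach $v=p_\varnothing$.

Now $e_2,\dots,e_n$ are edges of the base graph.
Use $K$ to make $e_n=1$ and $e_a=a$ for $1<a<n$.
Then $e_1$ is on the spine, and we use $H$ to move its other end to $p_\varnothing$.
The only inner vertex of the spine to the left of $p_\varnothing$ is now $v$.
So $v=p_1$, and $e_a=1a$ for all $a$.
\end{proof}

\begin{theorem}
\label{thm:gen}
$G=\langle H,K\rangle$.
\end{theorem}

\begin{proof}
We show that every diagram $\varphi\colon E\to E'$ is a move, by induction on the number $k$ of inner vertices of $E$.
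If $k=1$, it lies in $K$.
Otherwise let $v$ be a leaf of the subtree spanned by the inner vertices.
Lemma~\ref{lem:move}, applied to the edges at $v$ and to their images under $\varphi$, gives moves $\mu$ and $\mu'$ such that $\mu'\varphi\mu^{-1}$ sends each edge $1a$ to $1a$.
This diagram is obtained from one with $k-1$ inner vertices by expanding the edge $1$ on both sides.
So it is a move, and so is $\varphi$.
\end{proof}

\begin{corollary}
\label{cor:small}
$G$ is generated by finitely many small elements.
\end{corollary}

\begin{proof}
Transpositions in $K$ are small because $n\geq3$.
Each generator in \eqref{eq:H} is the identity on a cell at one end of the spine.
So small elements generate $G$, and finitely many suffice because $H$ and $K$ are finitely generated.
\end{proof}

\section{Density}
\label{sec:dns}

\begin{theorem}
$G$ is dense in $\mathrm{Homeo}(D)$ for the topology of uniform convergence.
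\end{theorem}

\begin{proof}
Let $\phi$ be a homeomorphism and let $Z$ be the set of inner vertices of an expansion.
The pieces of $Z$ are the cells $C$ of this expansion, each a branch or a bridge.
Their images $\phi(C)$ are the pieces of the set of branch points $\phi(Z)$.
By Lemma~\ref{lem:pieces}, there are isomorphisms $C\to\phi(C)$ that agree with $\phi$ on $\partial C$.
They glue to an element of $G$ at distance at most $\max_C\operatorname{diam}\phi(C)$ from $\phi$, which is arbitrarily small for fine expansions.
\end{proof}

\section{The Commutator Subgroup}
\label{sec:comm}

Write $G'=[G,G]$.

\subsection{The Abelianization}

Number the branches at $p_x$ so that the $a$-th contains $C(xa)$.
An element $g$ maps the branches at $p_x$ to those at $p_{g(x)}$, and thus gives a permutation of $A$, which is trivial if $g$ is rigid at $x$.
The \textbf{parity} $\Pi(g)\in\Z_2$ is the sum over all $x$ of the parities of these permutations.
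The permutations compose when elements do, so $\Pi$ is a homomorphism.
Clearly $\Pi(\tau)=1$.

Let $\Lambda$ be the set of non-empty words $x$ such that $C(x)$ is a branch.
Unless $p_x$ is an inner vertex of the domain of a chosen diagram for $g$, we have $g(C(x))=C(g(x))$, and then $x\in\Lambda$ if and only if $g(x)\in\Lambda$.
So we can define the \textbf{index}
\[ \Delta(g)=|\Lambda\setminus g\Lambda|-|g\Lambda\setminus\Lambda|\in\Z . \]
It is a homomorphism, since the difference in size between sets with finite symmetric difference is additive and invariant under bijections.
The element $t$ sends $\varnothing,n1,n$ to $\varnothing,n,nn$, and among these words only $n$ and $nn$ lie in $\Lambda$.
Thus $t\Lambda=\Lambda\setminus\{n\}$ and $\Delta(t)=1$.

\begin{theorem}
\label{thm:ab}
The map $(\Pi,\Delta)$ induces an isomorphism $G/G'\to\Z_2\oplus\Z$.
Every coset of $G'$ contains an element supported in any given non-empty open set.
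\end{theorem}

\begin{proof}
By Theorem~\ref{thm:gen} and \eqref{eq:H}, every coset contains some $\tau^\varepsilon t^k$ with $\varepsilon\in\{0,1\}$ and $k\in\Z$.
The image of this element is $(\varepsilon+k\Pi(t),k)$, which takes each value exactly once.
The second statement holds because $\tau$ and $t$ are small, so both can be conjugated into the open set.
\end{proof}

\subsection{Simplicity}

\begin{theorem}
$G'$ is simple.
\end{theorem}

\begin{proof}
Let $1\neq g\in N\trianglelefteq G'$, and choose a non-empty open set $U$ with $g(U)\cap U=\emptyset$.
We first show that $[r,s]\in N$ whenever the supports of $r,s\in G$ do not cover $D$.

Take disjoint non-empty open sets $U_1,U_2,U_3$ that miss both supports.
Multiplying $r$ and $s$ by elements supported in $U_1$ and $U_2$ respectively does not change $[r,s]$, so by Theorem~\ref{thm:ab} we may assume $r,s\in G'$.
By Lemma~\ref{lem:compress}, some $c$ maps both supports into $U$.
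After multiplying it on the right by an element supported in $U_3$, we have $c\in G'$.
Conjugating by $c$, we may assume that $r$ and $s$ are supported in $U$.
Now $[r,g]=r\cdot gr^{-1}g^{-1}$ lies in $N$, and its second factor is supported in $g(U)$, so commutes with $r$ and $s$.
Hence $[r,s]=[[r,g],s]\in N$.

These commutators generate a subgroup $N_0\leq N$ that is normal in $G$.
Let $r$ and $s$ be any two small elements.
By Lemma~\ref{lem:compress}, some $c$ moves the support of $r$ off that of $s$, while the supports of $c$ and $r$ do not cover $D$.
So $r$ is congruent modulo $N_0$ to $crc^{-1}$, which commutes with $s$.
By Corollary~\ref{cor:small}, $G/N_0$ is abelian, and so $G'\leq N_0\leq N$.
\end{proof}

\subsection{Finite Generation}

\begin{theorem}
$G'$ is finitely generated.
\end{theorem}

\begin{proof}
Since $G'$ has index $2$ in $\ker\Delta$, it suffices to treat $\ker\Delta$.
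Let $s_1,\dots,s_m$ be small generators of $G$.
Choose conjugates $t_1,\dots,t_m$ of $t$ with pairwise disjoint supports, such that the support of $t_i$ misses that of $s_i$.
Put
\[ r_i=s_it_i^{-\Delta(s_i)},\qquad M=\langle r_i,\ t_1t_i^{-1}\mid 1\leq i\leq m\rangle\leq\ker\Delta . \]
The $t_i$ commute with each other, and $t_i$ commutes with $r_i$.
So conjugating $r_i$ by $t_1^{\pm1}$ is the same as conjugating it by $(t_1t_i^{-1})^{\pm1}\in M$, and $t_1$ normalizes $M$.
Therefore $G=M\langle t_1\rangle$, and $\Delta(t_1)=1$ gives $M=\ker\Delta$.
\end{proof}

\section{Further Properties}
\label{sec:properties}

\subsection{Finite Subgroups}

\begin{lemma}
\label{lem:finite}
A finite group $Q$ of automorphisms of a piece $Y$ acts faithfully on some tree of $Y$ and fixes an inner vertex of it.
\end{lemma}

\begin{proof}
Take a tree $E$ of $Y$ on whose cells all elements of $Q$ are canonical, and let $E^*$ be the coarsest common refinement of the trees $q(E)$, $q\in Q$.
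Each $q(E^*)$ refines all these trees and has as many cells as $E^*$, so it equals $E^*$.
Thus $Q$ permutes the cells of $E^*$ by canonical maps, and it acts faithfully on $E^*$.
It preserves the center of $E^*$, which is an inner vertex or an edge $e$.
In the second case it fixes $p_e$, and we expand $e$.
\end{proof}

\begin{proposition}
\label{prop:finite}
The orders of the finite subgroups of $G$ are the numbers $m$ and $nm$, where all prime factors of $m$ are less than $n$.
Each is the order of an abelian subgroup.
Every finite simple subgroup of $G$ embeds in $\Sym(n)$.
\end{proposition}

\begin{proof}
Let $Q\leq G$ be finite and consider the balls around the fixed vertex given by Lemma~\ref{lem:finite}.
Their pointwise stabilizers form a normal series of $Q$.
Its first factor embeds in $\Sym(n)$ and the others embed in direct powers of $\Sym(n-1)$.
So $|Q|$ divides $n\cdot((n-1)!)^k$ for some $k$, and has the stated form.
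If $Q$ is simple, it embeds in one factor of the series, hence in $\Sym(n)$.

Conversely, for each prime $q<n$, a $q$-cycle in $K$ is small.
Conjugates of such cycles with disjoint supports in $C(1)^\circ$ generate an abelian group $Q$ of any allowed order $m$.
If $\rho\in K$ is an $n$-cycle, the elements $\prod_{i=0}^{n-1}\rho^is\rho^{-i}$ with $s\in Q$ form a copy of $Q$.
This copy commutes with $\rho$ and preserves $C(1)$, so together with $\rho$ it generates $Q\times\Z_n$.
\end{proof}

\subsection{Comparison with Each Other and with $T$ and $V$}

\begin{corollary}
If $k>n$, then $G_k$ does not embed in $G_n$.
Neither of $G_n$ and $T$ embeds in the other, and $G_n$ embeds in $V$.
\end{corollary}

\begin{proof}
We use Proposition~\ref{prop:finite}.
If $k\geq5$, then $G_k$ contains the simple group $\mathrm{Alt}(k)$, which is too large to embed in $\Sym(n)$.
In the remaining case, $G_4$ has a subgroup of order $9$ and $G_3$ does not.
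The finite group $K$ is not cyclic, so it does not embed in $T$, while $T$ has elements of prime order greater than $n$.

Finally, each rearrangement lifts uniquely to a homeomorphism of $A^\omega$ given by finitely many prefix replacements.
Encoding the letters of $A$ by the binary words $0,10,\dots,1^{n-2}0,1^{n-1}$ turns this action into an embedding in $V$.
\end{proof}

\subsection{The Conjugacy Problem}

Elements are given by diagrams, which can be computed from words in the generators.
We will cut $D$ into pieces on which the first return map of an element is either trivial or has no periodic branch points.
In the second case we bound the size of a conjugator.

\subsubsection{Orbits of Words}

The following is the usual pumping argument for a deterministic stack.

\begin{lemma}
\label{lem:orbit}
Given $g\in G$, a word $x$ and an integer $L$, one can decide whether $x$ is periodic under $g$.
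If it is not, one can compute $J$ such that $|g^j(x)|>L$ whenever $|j|\geq J$.
\end{lemma}

\begin{proof}
Choose $N>L$ such that $g$ is rigid at all words of length $N$.
Compute $x_j=g^j(x)$ for $j=0,1,\dots$ until either a word repeats, or there are $i$ and $d\geq1$ such that $x_i$ and $x_{i+d}$ have the same prefix $u$ of length $N$ and none of $x_i,\dots,x_{i+d}$ is shorter than $x_i$.
This search ends: if no word repeats then $|x_j|\to\infty$, so infinitely many $x_i$ have length at least $N$ and are followed by no shorter word.

Suppose that it ends without a repetition.
Write $x_i=uv$ and $u_k=g^k(u)$.
By induction on $k\leq d$, we have $x_{i+k}=u_kv$, so $|u_k|\geq N$ and $g$ is rigid at $u_k$.
Hence $u_d=uw$ for a non-empty word $w$, and
\[ x_{i+md+k}=u_kw^mv\qquad(m\geq0,\ 0\leq k<d). \]
So $x$ is not periodic and $|x_j|>L$ for all $j\geq i$.
Repeat with $g^{-1}$.
\end{proof}

\subsubsection{Aperiodic Pieces}

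Let $f,f'\in G$ preserve pieces $Y,Y'$ respectively.
A \textbf{conjugator} is an isomorphism $h\colon Y\to Y'$ with $hf=f'h$ on $Y$.

\begin{proposition}
\label{prop:aperiodic}
Suppose that $f$ has no periodic word in $W=W(Y)$ and $f'$ has none in $W'=W(Y')$.
One can compute a finite list of conjugators such that every conjugator is $hf^j$ for some $h$ on the list and some $j\in\Z$.
\end{proposition}

\begin{proof}
Choose $N$ such that $f$ and $f'$ are rigid at all words of length $N$, and $Y$ and $Y'$ are unions of cells $C(x)$ with $|x|=N$.
Let $R\subset W$ and $R'\subset W'$ consist of the words of length at most $N$.
For $x\in W\setminus R$ we have $x^-\in W$ and $f(x)^-=f(x^-)$.
For a finite set $S\subset W$, put
\[ \widehat S=\{x\in W\mid f^i(x),f^j(x)\in S\text{ for some }i\leq0\leq j\}. \]
By Lemma~\ref{lem:orbit}, this set is finite and computable.

Define two maps $\pi_+,\pi_-\colon W\to W$ by
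\[ \pi_\pm(x)=\lim_{j\to\pm\infty}f^{-j}\bigl(f^j(x)^-\bigr). \]
The expression is constant once $f^j(x)$ has left $R$ for good in the given direction.
For such $j$, the fiber $\pi_\pm^{-1}(x)$ consists of the $n$ words $f^{-j}(f^j(x)a)$ with $a\in A$.
So the values and fibers of $\pi_\pm$ are computable.
Taking $j=0$ shows the following.
\begin{itemize}
\item[(a)] If $x\notin\widehat R$, then $\pi_+(x)=x^-$ or $\pi_-(x)=x^-$.
\item[(b)] If the orbit of $x$ misses $R$, then $\pi_+(x)=\pi_-(x)=x^-$.
\end{itemize}
Define $\pi'_\pm$ on $W'$ in the same way.
A conjugator $h$ satisfies $h(y^-)=h(y)^-$ for all sufficiently long $y\in W$, so $h\pi_\pm=\pi'_\pm h$.
For the same reason, $f$ commutes with $\pi_\pm$.

Let $\Gamma$ be the graph on $W$ in which each $x$ is joined to $f(x)$, $\pi_+(x)$ and $\pi_-(x)$, and define $\Gamma'$ likewise.
These graphs are locally finite, neighbors in them are computable, and every conjugator is a graph isomorphism $\Gamma\to\Gamma'$.

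\smallskip
\emph{Step 1: the graphs are connected.}
Take a tree of $Y$ whose edges $e$ are longer than all words of $\widehat R$.
By (a), each set $eA^*$ lies in one component of $\Gamma$.
So there are finitely many components, and their closures in $D$ cover $Y$.
A point of $Y^\circ$ that lies in two of these closures must be an inner vertex of the tree.
Such points form a finite $f$-invariant set of branch points of $Y^\circ$, so there are none.
Since $Y^\circ$ is connected, $\Gamma$ has only one component.
The same applies to $\Gamma'$.

\smallskip
\emph{Step 2: after composing it with a power of $f$, any conjugator $h$ maps some word of $R$ into $R'$.}
Suppose that $\pi_+=\pi_-$.
By (a), this map shortens every word outside the finite set $\widehat R$.
So every trajectory returns to $\widehat R$ infinitely often, and the set of periodic points of $\pi_+$ is finite and non-empty.
This set is $f$-invariant, which is impossible.

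Hence $\pi_+(x)\neq\pi_-(x)$ for some $x$, and then $\pi'_+(h(x))\neq\pi'_-(h(x))$.
By (b), $f^i(x)\in R$ and $f'^j(h(x))\in R'$ for some $i$ and $j$.
So $hf^{j-i}$ maps $f^i(x)$ into $R'$.

\smallskip
\emph{Step 3: the conjugators that map a word of $R$ into $R'$ can be listed.}
By Step 1, we can compute the diameter $d$ of $R'$ in $\Gamma'$.
Let $S$ be the set of words at distance at most $d$ from $R$ in $\Gamma$.
If $h$ is such a conjugator, then $S$ contains $R$ and $h^{-1}(R')$.

Let $x\in W\setminus\widehat S$.
Then $f^j(x)\notin S$ for all $j\geq0$, or for all $j\leq0$.
For these $j$, the map $f^j$ is rigid at $x$ and $f'^j$ is rigid at $h(x)$, because the corresponding half-orbits miss $R$ and $R'$.
When $|j|$ is large, $h$ is also rigid at $f^j(x)$.
Therefore $h=f'^{-j}hf^j$ is rigid at $x$.

So $h$ is canonical on the cells of any tree of $Y$ whose edges avoid $\widehat S$, and we can compute one such tree from $f$ and $f'$ alone.
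Only finitely many trees of $Y'$ have the same number of edges.
List the finitely many resulting isomorphisms and keep those with $hf=f'h$.
\end{proof}

\subsubsection{Cutting the Dendrite}

For $g\in G$, let $Z_0(g)$ be the set of periodic branch points $p$ such that $g^k$, where $k$ is the period of $p$, is not the identity on any neighborhood of $p$.
If $g$ is rigid at every word of the finite orbit of $x$, then $g^k$ is the identity on $C(x)$.
So every orbit in $Z_0(g)$ meets the finite set of words at which $g$ is not rigid.
Thus $Z_0(g)$ is finite, and it is computable by Lemma~\ref{lem:orbit}.

Let $Z(g)$ consist of $Z_0(g)$ and the points at which the finite tree spanned by $Z_0(g)$ in $D$ branches.
This finite set is computable, and $Z(hgh^{-1})=h(Z(g))$ for all $h\in G$.
In particular, $g$ permutes the pieces of $Z(g)$.
Each piece has at most two boundary points, since three would span a tripod whose center lies both in $Z(g)$ and in the interior of the piece.

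\begin{lemma}
\label{lem:dichotomy}
Let $Y$ be a piece of $Z(g)$ and let $f$ be a power of $g$ that preserves $Y$.
Either $f$ is the identity on $Y$, or it has no periodic word in $W(Y)$.
\end{lemma}

\begin{proof}
We claim that a power $g^m$ fixing a branch point $p\in Y^\circ$ is the identity on $Y$.
Take a tree of $Y$ that has $p$ as a vertex and on whose cells $g^m$ is canonical.
If $g^m$ fixes an inner vertex $q$, it is the identity near $q$, because $q\notin Z_0(g)$.
It is then the identity on the $n$ cells at $q$, and fixes the neighbors of $q$.
The claim follows by induction along the tree.

So if $f$ has a periodic word in $W(Y)$, it has finite order on $Y$.
By Lemma~\ref{lem:finite} it then fixes a branch point of $Y^\circ$, and the claim applies to $f$ itself.
\end{proof}

\begin{theorem}
The conjugacy problem in $G$ is solvable.
\end{theorem}

\begin{proof}
Given $g,g'\in G$, compute $Z(g)$ and $Z(g')$.
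Consider the finitely many bijections $\theta$ that send the points and pieces of $Z(g)$ to the points and pieces of $Z(g')$ respectively, preserve incidence in both directions, and satisfy $\theta g=g'\theta$.
Then $g$ and $g'$ are conjugate if and only if some $\theta$ has the following property.
\begin{itemize}
\item[($*$)] For every piece $Y$, of period $k$ under $g$, some isomorphism $h_Y\colon Y\to\theta(Y)$ agrees with $\theta$ on $\partial Y$ and satisfies $h_Yg^k=g'^kh_Y$.
\end{itemize}
Indeed, a conjugating element induces such $\theta$ and $h_Y$.
Conversely, choose one piece $Y$ from each $g$-orbit and use $g'^ih_Yg^{-i}$ on $g^i(Y)$.
These maps are well defined and agree with $\theta$ on boundaries, so they glue to an element conjugating $g$ to $g'$.

It remains to decide ($*$) for a given $\theta$ and $Y$.
If $g^k$ is trivial on $Y$ and $g'^k$ is trivial on $\theta(Y)$, then $h_Y$ exists by Lemma~\ref{lem:pieces} (or is the identity, if $Y=D$).
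If exactly one of them is trivial, it does not exist.
Otherwise, by Lemma~\ref{lem:dichotomy}, Proposition~\ref{prop:aperiodic} applies to $f=g^k$ and $f'=g'^k$.
Since $f^2$ fixes $\partial Y$ pointwise, it suffices to check the boundary values of $h$ and $hf$ for each $h$ on the list.
\end{proof}

\subsection{Invariable Generation}
\label{sub:IG}

A group is \textbf{invariably generated} if it has a subset that generates it however its elements are replaced by conjugates.
This fails when a proper subgroup meets every conjugacy class.

\begin{lemma}
\label{lem:wander}
For each $g\in G$, some non-empty open set contains at most one point of each $\langle g\rangle$-orbit of branch points.
\end{lemma}

\begin{proof}
There is a word $x$ such that $g$ is rigid at $x_j=g^j(x)$ for all $j\geq0$: go far along an infinite orbit or, if all orbits are finite, take one that avoids the finitely many non-rigid words.
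We may assume that $x$ is a shortest word among the $x_j$.

If no $x_j$ with $j\geq1$ begins with $x$, put $y=x$.
Otherwise let $x_d=xu$ be the first that does.
For $m\geq0$ and $0\leq k<d$ we have $g^{md+k}(xw)=x_ku^mw$, which begins with $x$ only if $k=0$.
Put $y=x$ if $u$ is empty, and otherwise $y=xa$ with $a$ different from the first letter of $u$.
In all cases, a positive power of $g$ either fixes a given word of $yA^*$ or sends it outside $yA^*$.
So $C(y)$ with its ends removed is as required.
\end{proof}

\begin{proposition}
$G$ is not invariably generated.
\end{proposition}

\begin{proof}
Enumerate $G$ as $g_1,g_2,\dots$ and choose pairwise disjoint branches $B_1,B_2,\dots$ in $C(1)^\circ$, for instance $B_i=C(1n^i2)$.
By Lemmas~\ref{lem:wander} and~\ref{lem:compress}, $g_i$ has a conjugate $s_i$ whose orbits of branch points each have at most one point outside $B_i^\circ$.
So a power of $s_i$ that moves a branch point outside $B_i$ sends it into $B_i$.

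Let $M=\langle s_1,s_2,\dots\rangle$.
Write a point $p\neq p_\varnothing$ of the $M$-orbit of $p_\varnothing$ as $s_{i_m}^{k_m}\cdots s_{i_1}^{k_1}(p_\varnothing)$ with $m$ minimal.
Consecutive indices differ and each factor moves the current point, so by induction $p\in B_{i_m}$.
Thus the $M$-orbit of $p_\varnothing$ lies in $C(1)$, whereas its $G$-orbit is dense by Lemma~\ref{lem:compress}.
So $M$ is a proper subgroup that meets every conjugacy class.
\end{proof}

\subsection{Free Subgroups}

\begin{proposition}
$G$ contains a free group of rank $2$.
\end{proposition}

\begin{proof}
Take pairwise disjoint branches $B_1,\dots,B_4$.
By Lemma~\ref{lem:compress}, there are $r,s\in G$ with $r(D\setminus B_1)\subseteq B_2$ and $s(D\setminus B_3)\subseteq B_4$.
Then also $r^{-1}(D\setminus B_2)\subseteq B_1$ and $s^{-1}(D\setminus B_4)\subseteq B_3$.
Since $D$ is connected, some point lies outside the four branches.
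Every non-empty reduced word in $r$ and $s$ sends it into one of them, so $r$ and $s$ generate a free group.
\end{proof}

This completes the proof of the Main Theorem.

\end{document}
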